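\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bB}{\mathbf B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{Quasineutral limit of the Euler-Poisson system for ions\\ with sheaths of large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
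We consider the isothermal Euler-Poisson system for ions in a half-space, with supersonic outflow. G\'erard-Varet, Han-Kwan and Rousset justified its quasineutral limit when both the boundary layer and the tangential velocity at the wall are small. We remove the assumption on the tangential velocity. We remove the assumption on the layer in two situations: for Sobolev data, when the outflow speed exceeds a threshold depending only on the ion temperature, and for analytic data, locally in time, under the Bohm condition alone.
\end{abstract}

\section{Introduction}

Let $\R^3_+=\{x=(y,x_3)\in\R^2\times\R_+\}$. We study the system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\pa_tn+\div(nu)=0,\qquad \pa_tu+u\cdot\na u+T^i\na\ln n=\na\phi,\\
&\eps^2\Delta\phi+e^{-\phi}=n,\qquad \phi|_{x_3=0}=\phi_b,
\end{aligned}\right.
\end{equation}
for the density $n$ and the velocity $u$ of ions of temperature $T^i>0$. The small parameter $\eps$ is the scaled Debye length. As in \cite{GHR2}, we fix a constant state $(n_{ref},u_{ref})$ with $n_{ref}>0$, and take $\phi_b=-\ln n_{ref}+\phi_c$ with $\phi_c\in H^\infty(\R^2)$. Setting $\eps=0$ gives $\phi^0=-\ln n^0$ and
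\begin{equation}\label{EI}
\pa_tn^0+\div(n^0u^0)=0,\qquad \pa_tu^0+u^0\cdot\na u^0+(T^i+1)\na\ln n^0=0.
\end{equation}
The outflow speed and the mismatch of the potential at the wall are
$$\bar U(t,y)=-u^0_3(t,y,0),\qquad a(t,y)=\phi_b(y)+\ln n^0(t,y,0).$$
We assume the Bohm condition
\begin{equation}\label{bohm}
\inf_{t,y}\bar U(t,y)>\sqrt{T^i+1}.
\end{equation}
Then \eqref{EI} takes no boundary condition, and the mismatch is corrected by a layer of width $\eps$ and amplitude $a$, the sheath. Across this layer, the ion speed $U$ and the potential correction $\Phi$ obey Bernoulli's law
\begin{equation}\label{bern}
\tfrac12(U^2-\bar U^2)-T^i\ln(U/\bar U)=\Phi .
\end{equation}
The left side is minimal at the sonic speed $U=\sqrt{T^i}$. We call its minimum $a_s(\bar U)<0$. No smooth layer exists if $a<a_s(\bar U)$.

The limit $\eps\to0$ was justified by Cordier and Grenier \cite{CG} without boundary, and by G\'erard-Varet, Han-Kwan and Rousset \cite{GHR1} for impermeable walls and subsonic outflow. The closest work is the sequel \cite{GHR2}. It proves convergence under \eqref{bohm} when $a$ and $(u_1^0,u_2^0)|_{x_3=0}$ are small. Stationary sheaths were constructed in \cite{AMR,Suz}. Their stability for $\eps=1$ was obtained in \cite{Suz,NOS}, and extended to curved walls \cite{ST} and to non-isentropic flows \cite{DYZ}. Spherically symmetric problems are treated in \cite{JKS}. To our knowledge, all stability results for these layers assume a small amplitude, although physical sheaths have $a$ of order one or larger.

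\subsection{Main results}

\begin{theorem}\label{main}
There are a number $M$ and a positive continuous function $\delta_*$ on $(\sqrt{T^i+1},\infty)$, depending only on $T^i$, with the following property. Let $(n^0,u^0)$ solve \eqref{EI} and satisfy \eqref{bohm}, with $\inf n^0>0$ and $(n^0-n_{ref},u^0-u_{ref})\in C^0([0,T],H^{m_0}(\R^3_+))$, $m_0$ large enough. Assume that at each $(t,y)\in[0,T]\times\R^2$,
$$\text{either}\quad {\rm(a)}\ \ \bar U\ge M\ \text{ and }\ a>a_s(\bar U),\qquad\text{or}\quad{\rm(b)}\ \ |a|\le\delta_*(\bar U).$$
Then for small $\eps$, system \eqref{EP} has a solution on $[0,T]$ such that
\begin{equation}\label{conv}
\sup_{[0,T]}\|(n^\eps-n^0,u^\eps-u^0,\phi^\eps-\phi^0)\|_{L^2(\R^3_+)}\le C\sqrt\eps .
\end{equation}
\end{theorem}

Nothing is assumed on the tangential velocity, and case (b) already contains the main theorem of \cite{GHR2}. In case (a) the amplitude has no upper bound, and the range $a>a_s$ is optimal up to its endpoint. For $a\ge0$ one can take $M=C\sqrt{1+T^i}$ with $C$ absolute. Theorem \ref{refined} below is a more precise version: it gives stability with respect to the initial data, for every layer satisfying a spectral condition.

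Our second result covers all speeds allowed by \eqref{bohm}. An amplitude is called \emph{admissible} if the monotone supersonic layer exists, in the sense of Section \ref{profile}. Every $a\ge0$ is admissible. Let $\mathcal A_\rho(\R^d)$ be the space of holomorphic functions on $\{|\operatorname{Im}x|<\rho\}$ such that $\sup_{|\upsilon|<\rho}\|f(\cdot+i\upsilon)\|_{H^2}<\infty$.

\begin{theorem}\label{analytic}
Assume that $\phi_c\in\mathcal A_\rho(\R^2)$, and that $(\ln (n^0/n_{ref}),u^0-u_{ref})|_{t=0}$ is the restriction of an element of $\mathcal A_\rho(\R^3)$. Assume that at $t=0$ condition \eqref{bohm} holds and $a$ is admissible for every $y$. Then there is $T>0$ such that, for small $\eps$, system \eqref{EP} has a solution on $[0,T]$ satisfying \eqref{conv}.
\end{theorem}

Like \cite{GHR2}, we build an approximate solution and then prove that it is stable. The stability argument is different, and has two parts.
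\begin{enumerate}
\item We show that it suffices to exclude unstable eigenvalues of an ordinary differential system. This principle goes back to the study of viscous layers \cite{GR,MZ}. We also use the weights of Goodman \cite{Goo}, as in \cite{GHR2}, and exponentially weighted spaces, as in \cite{Suz,NOS}.
\item We exclude these eigenvalues for large $\bar U$, uniformly in the amplitude, the frequency and the wave number. The layer then resembles a cold planar diode, which is classically described by the transit time \cite{Lle,CR}. We find an invariant cone for its three-dimensional perturbations. The cone degenerates for large amplitudes and low frequencies, and there we use a Wronskian identity.
\end{enumerate}

\subsection{About the remaining case}
One would like Theorem \ref{main} to hold for every admissible amplitude under \eqref{bohm} alone. We do not prove this. For Sobolev data, the case where $\bar U<M$ and $a$ is not small remains open. Theorem \ref{refined} reduces it to the study of the system \eqref{eig}, and we know of no unstable admissible layer. The constant $M$ comes from a compactness argument and is not explicit. As in \cite{GHR2}, the initial data for \eqref{EP} are well prepared.

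\subsection{Overview and classification}
The results under the Bohm condition compare as follows.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Data & Speed & Amplitude & Tangential velocity & Time & Result\\ \hline
Sobolev & any & small & small & $[0,T]$ & \cite{GHR2}\\ \hline
Sobolev & any & small & any & $[0,T]$ & Theorem \ref{main}(b)\\ \hline
Sobolev & $\bar U\ge M$ & any $a>a_s$ & any & $[0,T]$ & Theorem \ref{main}(a)\\ \hline
Sobolev & any & spectrally stable & any & $[0,T]$ & Theorem \ref{refined}\\ \hline
analytic & any & any admissible & any & short & Theorem \ref{analytic}\\ \hline
\end{tabular}
\end{center}

Section 2 constructs the layers. Sections 3, 4 and 5 deal with their spectral, linear and nonlinear stability.

\section{Derivation of the boundary layers}

We write $\theta=T^i$, $\ell=\ln n$, $u=(u_y,u_3)$ and $B=(\ell,u,\phi)$. In the variables $(t,y,z=x_3/\eps)$, system \eqref{EP} reads $\cS(B)+\eps\cT(B)=0$, where
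\begin{align*}
\cS(B)&=\big(u_3\pa_z\ell+\pa_zu_3,\ \ u_3\pa_zu+\pa_z(\theta\ell-\phi)e_3,\ \ \pa_z^2\phi+e^{-\phi}-e^\ell\big),\\
\cT(B)&=\big((\pa_t+u_y\cdot\na_y)\ell+\div_yu_y,\ \ (\pa_t+u_y\cdot\na_y)u+(\na_y(\theta\ell-\phi),0),\ \ \eps\Delta_y\phi\big).
\end{align*}

\subsection{The main order profile}\label{profile}
Fix a parameter $\pi=(\bar n,\bar u_y,\bar U,a)$ with $\bar n>0$ and $\bar U>\sqrt{1+\theta}$. For $\Phi>a_s(\bar U)$, let $U(\Phi)>\sqrt\theta$ solve \eqref{bern}, and set
$$N=\bar n\bar U/U,\qquad q=\bar ne^{-\Phi},\qquad \cV(\Phi)=\int_0^\Phi(N-q)\,d\Phi .$$
Then $\cV''=q-N/(U^2-\theta)$, and $\gamma_\pi^2:=\cV''(0)>0$. We call $\pi$ \emph{admissible} if $a>a_s(\bar U)$ and $\cV(\Phi)>0$ for all $\Phi\ne0$ in the closed interval between $0$ and $a$. This is an open condition.

The function $\ln(q/N)=(1+\theta)\ln(U/\bar U)-\frac12(U^2-\bar U^2)$ is concave in $U$, and it vanishes and decreases at $U=\bar U$. Hence all $a\ge0$ are admissible. For large $\bar U$ it is positive at $U=\sqrt\theta$, and then all $a>a_s(\bar U)$ are admissible.

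For admissible $\pi$, we define $\Phi(z)$ by
$$\pa_z\Phi=-\Phi\sqrt{2\cV(\Phi)/\Phi^2},\qquad \Phi(0)=a .$$
The square root is smooth and positive. So $\Phi$ is smooth in $(z,\pi)$, vanishes if $a=0$, and decays together with its derivatives at any exponential rate $\gamma<\gamma_\pi$. The profile $B_\pi=(\ln N,(\bar u_y,-U),\Phi-\ln\bar n)$ solves $\cS(B_\pi)=0$.

Let $C^j_\gamma$ be the space of functions $f(z)$ such that $e^{\gamma z}\pa_z^if$ is bounded for $i\le j$. The next lemma replaces the coercivity argument of \cite{GHR2}, which requires a small amplitude.

\begin{lemma}\label{iso}
Let $\pi$ be admissible and $0<\gamma<\gamma_\pi$. The map $(r,v,\vp)\mapsto(d\cS(B_\pi)(r,v,\vp),\vp(0))$ is an isomorphism from $(C^{j+1}_\gamma)^4\times C_\gamma^{j+2}$ onto $(C^j_\gamma)^5\times\mathbb C$.
\end{lemma}

\begin{proof}
The first four equations prescribe the $z$-derivatives of $r-v_3/U$, of $v_y$ and of $\theta r-Uv_3-\vp$. We integrate them from infinity. Since $U^2>\theta$, this determines $v$ and $r$ in terms of $\vp$, with $r=-\vp/(U^2-\theta)$ up to a known term. The last equation becomes $\pa_z^2\vp-\cV''(\Phi)\vp=F\in C^j_\gamma$.

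The function $\Psi=\pa_a\Phi$ solves the homogeneous equation. It also solves the linearization of the first order equation defining $\Phi$, so that $\Psi(0)=1$ and $\Psi\asymp e^{-\gamma_\pi z}$. The unique solution in $C^{j+2}_\gamma$ is therefore
$$\vp(z)=\Psi(z)\Big(\vp(0)-\int_0^z\Psi(z')^{-2}\int_{z'}^\infty\Psi F\;dz'\Big).\qedhere$$
\end{proof}

\subsection{Approximate solutions}
In the stretched variables $(s,Y,z)=(t,y,x_3)/\eps$, system \eqref{EP} is the same system with $\eps=1$. We denote by $\|\cdot\|_j$ the $H^j$ norm in $(Y,z)$, and set $\|f\|_{j,\eta}=\|e^{\eta z}f\|_j$. The corresponding space is $H^j_\eta$.

Let $\pi(t,y)=(n^0,u^0_y,\bar U,a)$ at $x_3=0$. The closure $\Pi$ of its range is compact. It adds only the limit as $|y|\to\infty$, at which $a=0$.

\begin{proposition}\label{approx}
Let $(n^0,u^0)$ be as in Theorem \ref{main}, with {\rm(a), (b)} replaced by the admissibility of all $\pi(t,y)$. Let $K\ge1$, and let $m_0$ be large in terms of $K$. There is $B_a=B^{out}+B^{lay}$, with
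$$B^{out}=\sum_{i=0}^K\eps^iB^i(t,x),\qquad B^{lay}=\sum_{i=0}^K\eps^i\bB^i(t,y,z),$$
such that $B^0=(\ln n^0,u^0,\phi^0)$, $B^0|_{x_3=0}+\bB^0=B_{\pi(t,y)}$, and $\phi_a=\phi_b$ at the wall. It solves the stretched system up to a remainder $R$ with $\|R\|_3\le C\eps^{K-1}$. For some $\gamma>0$, in the stretched variables,
\begin{equation}\label{bounds}
|\pa^\alpha B^{out}|\le C\eps\quad(1\le|\alpha|\le5),\qquad |\pa^\alpha B^{lay}|\le Ce^{-\gamma z}\quad(|\alpha|\le5).
\end{equation}
The $B^i$ with $i\geq1$ and all the $\bB^i$ belong to Sobolev spaces of high order.
\end{proposition}

\begin{proof}
We follow the expansion of \cite[Section 2]{GHR2}. For $i\ge1$, the outer equations give $\phi^i=-\ell^i$ up to known terms. They also give the linearization of \eqref{EI} for $(\ell^i,u^i)$, with a known source. This system is symmetrizable. We extend its coefficients and source to $\R^3$, solve with zero initial data, and restrict to $\R^3_+$.

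Next we Taylor expand $B^{out}$ at $x_3=0$. At order $\eps^i$ we find $d\cS(B_\pi)\bB^i=F^i$, and the potential of $\bB^i$ must equal $-\phi^i$ at the wall. Each term of $F^i$ contains some $\bB^{i'}$ with $i'<i$, or a derivative of it, and its other factors grow at most polynomially in $z$. Lemma \ref{iso} gives $\bB^i$, at the price of decreasing $\gamma$ slightly. The inverse in that lemma is smooth in $\pi\in\Pi$. Sobolev regularity in $y$ follows by induction, because $\bB^0$ vanishes when $a=0$ and $a=\phi_c+\ln(n^0/n_{ref})$.

Each step uses finitely many derivatives of $(n^0,u^0)$. The remainder is $\eps^{K+1}$ times the sum of an outer term and a layer term, and stretching the $L^2$ norm costs at most $\eps^{-3/2}$.
\end{proof}

\section{Spectral stability}

In this section, $x$ and $t$ are real variables unrelated to those of \eqref{EP}.

\subsection{The eigenvalue problem}
We linearize the stretched system at $B_\pi$, and look for solutions proportional to $\exp((\lambda-ik\cdot\bar u_y)s+ik\cdot Y)$. Put $x=-z$ and $D=\lambda+U\pa_x$, and let a prime denote $\pa_x$. Let $r$ and $\vp$ be the perturbations of $\ell$ and $\phi$, and let $v$ and $v_y$ be those of $U$ and $u_y$. Then
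\begin{equation}\label{eig}
\left\{\begin{aligned}
&Dr+v'-\tfrac{U'}Uv+ik\cdot v_y=0,\qquad Dv+U'v=(\vp-\theta r)',\qquad Dv_y=ik(\vp-\theta r),\\
&\vp''=(|k|^2+q)\vp+Nr,\qquad \vp=0\ \text{ at the wall}.
\end{aligned}\right.
\end{equation}
An admissible $\pi$ is \emph{stable} if, for all $k\in\R^2$ and $\Re\lambda\ge0$, no nonzero solution of \eqref{eig} decays exponentially as $x\to-\infty$. The tangential velocity has disappeared from \eqref{eig}, and $\bar n$ can be scaled out. So stability depends only on $(\bar U,a)$. Since $U^2>\theta$, \eqref{eig} is a regular first order system for $(r,v,v_y,\vp,\vp')$.

\begin{lemma}\label{gap}
Assume that $0<\eta<\sqrt{\bar n}$ and $\theta+(1-\eta^2/\bar n)^{-2}<\bar U^2$. If $\Re\lambda\ge0$, the constant coefficient system at $x=-\infty$ has no nonzero solution proportional to $e^{\mu x}$ with $0<\Re\mu\le\eta$. Every exponentially decaying solution of \eqref{eig} is $O(e^{\eta x})$.
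\end{lemma}

\begin{proof}
We may assume that $\Re\mu=\eta$. With $\nu=\mu^2-|k|^2$, such a solution satisfies
$$(\lambda+\bar U\mu)^2=\theta\nu+\frac{\bar n\nu}{\bar n-\nu}=\theta\nu+\frac{\bar n^2\nu-\bar n|\nu|^2}{|\bar n-\nu|^2}.$$
The function $\varrho(w)=(|w|+\Re w)/2=(\Re\sqrt w)^2$ is subadditive and vanishes on $\R_-$. So $\varrho(\nu)\le\eta^2$, and $|\bar n-\nu|\ge\bar n-\eta^2$. Applying $\varrho$ gives $\bar U^2\eta^2\le\eta^2(\theta+(1-\eta^2/\bar n)^{-2})$, a contradiction. The last assertion follows from Perron's theorem \cite{Cop}: the exponential rate of a nonzero solution of an asymptotically constant linear system is the real part of an eigenvalue of the limit matrix.
\end{proof}

\begin{lemma}\label{zero}
Every $\pi$ with $a=0$ is stable.
\end{lemma}

\begin{proof}
The coefficients are constant. With $|V|^2=\theta|r|^2+|v|^2+|v_y|^2$, the energy identity is
$$2\Re\lambda\int\big(N|V|^2+|\vp'|^2+(|k|^2+q)|\vp|^2\big)+\big[NU|V|^2+2\theta N\Re\bar rv+U|\vp'|^2\big]_{x=0}=0 .$$
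The bracket is positive definite, so all the Cauchy data vanish at the wall.
\end{proof}

\subsection{The cold diode}
Let $b,k\ge0$ and $U=b^2+t^2/2$. For $\Re\lambda\ge0$, set $Jg(t)=\int_0^t(t-t')e^{-\lambda(t-t')}g(t')\,dt'$. We also allow $\lambda=\infty$, in which case $J=0$. Consider the Volterra system
\begin{equation}\label{diode}
\dot\vp=UG-JG,\qquad \dot G=k^2(U\vp+J\vp),\qquad \vp(0)=0,\quad G(0)=1 .
\end{equation}
If $b=\lambda=0$, its solution is $G=1$, $\vp=0$. This is the only degenerate case.

\begin{lemma}\label{cone}
If $(b,\lambda)\ne(0,0)$, then $\vp(t)\ne0$ for all $t>0$. If moreover $k>0$, then $|G|+k|\vp|\ge c\,t^{-1}e^{kt^3/6}$ for $t\ge1$, with $c>0$.
\end{lemma}

\begin{proof}
The functions $p_\pm=G\pm k\vp$ satisfy
$$\dot p_\pm=\pm k\,(Up_\pm-Jp_\mp),\qquad p_\pm(0)=1 .$$
Put $P=|p_+|$. We claim that
\begin{equation}\label{claim}
P\text{ is nondecreasing and }|p_-|\le P .
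\end{equation}
If \eqref{claim} holds on $[0,t]$, then $|Jp_\pm(t)|\le\frac{t^2}2P(t)$. Suppose that $k>0$, that $|p_-(t)|\le P(t)$, and that
\begin{equation}\label{strict}
|Jp_\pm(t)|<U(t)P(t).
\end{equation}
Then $\dot P(t)>0$. If $|p_-(t)|=P(t)$, we also have $\frac d{dt}(P^2-|p_-|^2)>0$ at $t$. For $b>0$, \eqref{claim} on $[0,t]$ implies \eqref{strict}, so \eqref{claim} propagates to all $t$. It holds for $b=0$ by continuity in $b$, and it is trivial if $k=0$.

Inequality \eqref{strict} also holds for $b=0$, $\lambda\ne0$ and $t>0$. This is clear if $\lambda=\infty$. Otherwise, equality would force $e^{\lambda t'}p_+(t')$ or $e^{\lambda t'}p_-(t')$ to be constant on $[0,t]$, whereas $\dot p_\pm(0)=0$.

If $k=0$, \eqref{strict} gives $\Re\dot\vp>0$. If $k>0$, the nonnegative function $P^2-|p_-|^2$ has a positive derivative wherever it vanishes, so it has no zero in $t>0$. In both cases $\vp\ne0$.

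Finally, let $k>0$ and $A(t)=\int_0^tt'\dot P(t')\,dt'>0$. Then
$$\dot P\ge k\int_0^t(t-t')\big(P(t)-P(t')\big)dt'=k\int_0^t\big(tt'-\tfrac{t'^2}2\big)\dot P(t')\,dt'\ge\tfrac{kt}2A .$$
Hence $\dot A\ge kt^2A/2$. We conclude with $P\ge A/t$.
\end{proof}

\subsection{Layers with large outflow speed}

\begin{theorem}\label{spectral}
There is $M=M(\theta)$ such that every $\pi$ with $\bar U\ge M$ and $a>a_s(\bar U)$ is admissible and stable. For $a\ge0$, one can take $M=C\sqrt{1+\theta}$.
\end{theorem}

\begin{proof}
Admissibility was proved in Section \ref{profile}. Suppose that there is a sequence of layers with $a\ne0$ and $\delta:=1/\bar U\to0$, each carrying a nonzero decaying solution of \eqref{eig} with $\Re\lambda\ge0$. We omit the index and pass to subsequences freely. For $a>0$ we use only $\delta\to0$ and $\theta\delta^2\to0$, which gives the last assertion.

\medskip\noindent{\bf A. Reduction.}
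Take $\bar n=1$. Multiply $x,U,v,v_y$ by $\delta$ and $\Phi,\vp$ by $\delta^2$, and divide $k$ by $\delta$. System \eqref{eig} keeps its form, with $\theta$ replaced by $\vt=\theta\delta^2$. Setting $W=U^2-\vt$ and $E=\Phi'$, we have
$$U(-\infty)=1,\quad N=1/U,\quad q=\delta^{-2}e^{-\Phi/\delta^2},\quad E=WU'/U,\quad E'=N-\delta^2q .$$
We allow translations in $x$, and call $L$ the position of the wall. By Lemma \ref{gap}, the solution is $O(e^{x/(2\delta)})$.

Let $Ig=\int_{-\infty}^xg$. Since $\Re\lambda\ge0$, the equation $Df=g$ has a unique decaying solution, and $|f|\le I(|g|/U)$. The quantity $U(v_y'-ikv)$ is annihilated by $D$. Thus $v_y=ik\psi$ with $\psi=Iv$. From now on $k$ stands for $|k|$. Define $m$ and $\zeta$ as the decaying solutions of
$$Dm=Nv,\qquad D\zeta=\psi,$$
and set $G=\vp'+m$. As $D$ commutes with $U\pa_x$, \eqref{eig} gives
\begin{equation}\label{red}
D\psi=\vp-\vt r,\qquad r=-Um'+k^2\zeta,\qquad G'=(k^2+q)\vp+k^2N\zeta .
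\end{equation}
Eliminating $m'$ and $v$ yields
\begin{equation}\label{rform}
Wr=\lambda(U^2m+\psi)+k^2U^2\zeta-\vp .
\end{equation}
Since $E''=(q-N/W)E$, the Wronskian $Z=E\vp'-E'\vp$ satisfies
\begin{equation}\label{wr}
UZ'=E\Big[k^2U\vp+\frac{U^2}W\Big(\lambda m+\frac{\lambda\psi}{U^2}+k^2\zeta\Big)\Big].
\end{equation}

\medskip\noindent{\bf B. Two energy inequalities.}
Write $|\na\vp|^2=|\vp'|^2+k^2|\vp|^2$, $|\mathbf v|^2=|v|^2+k^2|\psi|^2$ and $\Xi=|m|+kN|\zeta|$. The acoustic energy flux
$$\cE=|\mathbf v|^2+\vt|r|^2+2\vt\Re(\bar rv)/U$$
satisfies $\cE\ge W|\mathbf v|^2/U^2$ and
\begin{equation}\label{ac}
U\cE'\le2|\mathbf v||\na\vp|-2U'|v|^2 .
\end{equation}
If $a>0$, then $U'>0$ and $U\ge1$. Therefore
\begin{equation}\label{pos}
|\mathbf v|\le C\sqrt\cE\le CI(|\na\vp|/U),\qquad \Xi\le CI^2|\na\vp| .
\end{equation}
If $a<0$, then $U'<0$, and \eqref{ac} gives $(W\cE)'\le2\sqrt{W\cE}\,|\na\vp|$. Therefore
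\begin{equation}\label{neg}
|\mathbf v|\le\frac UW\,I|\na\vp|,\qquad \Xi\le\frac2U\,I\big(W^{-1}I|\na\vp|\big).
\end{equation}

Next, let $\omega$ be a positive weight with $|\omega'|\le\frac12\sqrt{k^2+q}\,\omega$, growing at most like $e^{-x/(4\delta)}$ at $-\infty$. We have
$$(\Re\bar G\vp)'=|\na\vp|^2+q|\vp|^2+\Re(\bar m\vp'+k^2N\bar\zeta\vp).$$
Multiplying by $\omega^2$ and using Young's inequality, we get, for every $X$,
\begin{equation}\label{ag}
\int_{-\infty}^X\omega^2|\na\vp|^2\le4\,(\omega^2\Re\bar G\vp)(X)+C\int_{-\infty}^X\omega^2\Xi^2 .
\end{equation}
For $X=L$ the boundary term vanishes. So we reach a contradiction whenever $\|\omega\Xi\|_{L^2}$ is bounded by a small multiple of $\|\omega\na\vp\|_{L^2}$.

\medskip\noindent{\bf C. Negative amplitudes, thin layers and large wave numbers.}
Let $a<0$, so that $q\ge\delta^{-2}$, and take $\omega=e^{-x/(4\delta)}$. The operator $I$ has norm at most $4\delta$ on $L^2(\omega^2dx)$. By \eqref{neg}, the region $\{U\ge1/2\}$ contributes at most $C\delta^2\|\omega\na\vp\|_{L^2}$ to $\|\omega\Xi\|_{L^2}$.

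On the remaining interval $\mathcal J=\{U<1/2\}$ we have $\Phi\le-1/4$. Since $\int_\Phi^0N\,d\Phi\le1$,
$$E^2\ge2\delta^2(e^{1/(4\delta^2)}-1)-2\ge e^{1/(5\delta^2)}\quad\text{on }\mathcal J .$$
Now $dx=W|dU|/(U|E|)$ and $U>\sqrt\vt$. Hence $|\mathcal J|\le e^{-1/(10\delta^2)}$ and $\int_{\mathcal J}W^{-1}dx\le1$. By \eqref{neg}, $\omega\Xi\le C\vt^{-1/2}\|\omega\na\vp\|_{L^2}$ on $\mathcal J$. So the contribution of $\mathcal J$ also tends to zero, a contradiction.

Thus $a>0$. The profile and the solution extend to all $x\in\R$. We fix the origin by $\Phi(0)=\delta^2$, so that $q\ge\delta^{-2}/3$ for $x\le0$. Let $\omega_0=e^{-\min(x,0)/(4\delta)}$. On $L^2((-\infty,X),\omega_0^2dx)$, the norm of $I$ is at most $C(\delta+\max(X,0))$. By \eqref{pos}, there is a small absolute constant $c_0$ such that $L\le c_0$ is impossible. The weight $e^{-x/(2c_0)}$ excludes $k\ge1/c_0$ in the same way. Hence
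$$L\ge c_0,\qquad k\le1/c_0 .$$

\medskip\noindent{\bf D. The entrance of the sheath.}
Put $x_0=\sqrt\delta$, and let $Q$ be the norm of $\omega_0\na\vp$ in $L^2(-\infty,x_0)$. By \eqref{ag} and \eqref{pos}, $Q^2\le C|G\vp|(x_0)$. Also $\omega_0|\vp|\le C\sqrt{x_0}\,Q$ for $x\le x_0$. So $Q\le C\sqrt{x_0}|G(x_0)|$. In particular $G(x_0)\ne0$, and we normalize $G(x_0)=1$. Then
\begin{equation}\label{entr}
\omega_0\big(|\vp|+\sqrt\cE+|\psi|+|m|+|\zeta|\big)\le Cx_0\qquad\text{for }x\le x_0 .
\end{equation}

Introduce the transit time $\tau=\int_{x_0}^xdx/U$ and $\sigma=1+\tau$, and let a dot denote $\pa_\tau=U\pa_x$. The ratio $\delta^2qU$ of the electron density to the ion density decreases, and is at most $1/2$ for $x\ge0$. So $\dot E=1-\delta^2qU\in[\frac12,1]$ there. Moreover $E(0)\le\sqrt2\,\delta$, because $E'\le1$. For $\tau\ge0$ we deduce that $E\asymp x_0+\tau$ and $\Phi\ge c(\delta+\tau^2)$. Using $\dot U=EU^2/W$, we then get, uniformly in $\tau\ge0$,
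\begin{equation}\label{prof}
\begin{gathered}
q\le\delta\sigma^{-10},\qquad E=\tau+o(1),\qquad U=(1+o(1))(1+\tau^2/2),\\
0<U'\le C\sigma^{-1},\qquad |U''|\le C\sigma^{-4}.
\end{gathered}
\end{equation}
Finally, \eqref{wr} and \eqref{entr} give
\begin{equation}\label{Z0}
|Z(x_0)|\le Cx_0^3(|\lambda|+k^2).
\end{equation}

\medskip\noindent{\bf E. Bounds independent of $\lambda$, and passage to the limit.}
Let $\xi=Um$ and $w=D\xi=v+U'\xi$. These are the Lagrangian displacement and velocity. From \eqref{eig} and \eqref{red},
\begin{equation}\label{lag}
\begin{gathered}
Dw+\vt r'=G+h\xi,\qquad h=-\delta^2q+\vt(U'/U)'=o(1)\sigma^{-4},\\
Dr+w'-\tfrac{U'}Uw=U''\xi-U'r+k^2(\psi+U'\zeta).
\end{gathered}
\end{equation}
The quantity $\cH=|w|^2+\vt|r|^2+2\vt\Re(\bar rw)/U$ is comparable to $|w|^2+\vt|r|^2$. By \eqref{lag} and $U'>0$,
$$\dot\cH\le2\Re\bar w(G+h\xi)+2\vt\Re\bar r\big(U''\xi+k^2\psi+k^2U'\zeta\big).$$
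Let $g(\tau)=\sup_{[0,\tau]}(|G|+\sqrt\cH/\sigma)\ge1$. We integrate $D\xi=w$, $\dot\vp=UG-\xi$, $D\psi=\vp-\vt r$ and $D\zeta=\psi$ in this order, starting from \eqref{entr}. This gives
\begin{equation}\label{lagb}
|\xi|\le C\sigma^2g,\qquad|\vp|\le C\sigma^3g,\qquad|\psi|\le C\sigma^4g,\qquad|\zeta|\le C\sigma^5g .
\end{equation}
The equations for $G$ and $\cH$ then yield $g\le C+C\int_0^\tau(\sigma^{-2}+k^2\sigma^5)g$.

Let $\tau_w$ be the value of $\tau$ at the wall, and set $\tau_*=\min(\tau_w,k^{-1/3})$. By Step C, $\tau_*\ge c>0$. Gronwall's lemma shows that, for each fixed $X$, $g$ is bounded on $[0,X\tau_*]$.

We rescale by $\tau=\tau_*t$, dividing each quantity by the following power of $\tau_*$:
$$\begin{array}{c|ccccccccc}
\text{quantity}&G,m&v,w&U,\xi&x,\vp&\psi,\vt&\zeta&r,\lambda&k&q\\ \hline
\text{power}&0&1&2&3&4&5&-1&-3&-6
\end{array}$$
Rescaled quantities carry a hat. They satisfy \eqref{eig} and \eqref{red} with $\hat N=1/\hat U$. We may assume that
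$$1/\tau_*\to b\in[0,\infty),\qquad \tau_w/\tau_*\to t_w\in[1,\infty],\qquad \hat k\to k_\infty\le1,\qquad \hat\lambda\to\lambda_\infty,$$
where $\lambda_\infty=\infty$ is allowed. If $t_w=\infty$, then $\hat k=1$ eventually. By \eqref{prof}, $\hat U\to b^2+t^2/2$.

An integration by parts gives $\int_0^\tau\vt\dot r/U=O(\sqrt\vt)$. With \eqref{entr}, \eqref{prof} and \eqref{lagb}, we obtain, up to errors tending to zero locally uniformly in $t$,
\begin{gather*}
\hat\vp=\textstyle\int_0^t(\hat U\hat G-\hat\xi),\qquad \hat G=1+\hat k^2\int_0^t(\hat U\hat\vp+\hat\zeta),\\
\textstyle\hat\xi=\int_0^t(\hat w-\hat\lambda\hat\xi),\quad \hat w=\int_0^t(\hat G-\hat\lambda\hat w),\quad \hat\zeta=\int_0^t(\hat\psi-\hat\lambda\hat\zeta),\quad\hat\psi=\int_0^t(\hat\vp-\hat\lambda\hat\psi).
\end{gather*}
All these functions are locally bounded. If $\lambda_\infty$ is finite, they converge locally uniformly by Ascoli's theorem. If $\lambda_\infty=\infty$, then $\int_0^t\hat\xi$ and $\int_0^t\hat\zeta$ tend to zero. In both cases, $(\hat\vp,\hat G)$ converges locally uniformly to the solution of \eqref{diode} with parameters $(b,k_\infty,\lambda_\infty)$.

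\medskip\noindent{\bf F. The effect of a distant wall.}
Assume that $t_w=\infty$. In this step all quantities are rescaled and we drop the hats, so that $k=1$. Let $x_1$ correspond to a large fixed time $t_1$. On $[x_1,L]$ we have $q\le\delta$ and $U\ge U_1$, where $U_1$ is as large as we wish. We claim that
\begin{equation}\label{tail}
|\vp|+|G-m(x_1)|\le C\,\mathcal D\,e^{(x-x_1)/2}\quad\text{on }[x_1,L],
\end{equation}
where $\mathcal D$ is the value at $x_1$ of $|\na\vp|+\sqrt\cE+|\zeta|+\min(1,|\lambda|)|m|$.

Let $\|f\|=\sup_{[x_1,L]}e^{-(x-x_1)/2}|f|$ and $\tilde m=m-m(x_1)$. We use \eqref{ac}, the equations for $m$ and $\zeta$, and the bound $|e^{-\lambda t}-1|\le\min(2,|\lambda|t)$. They give
$$\|\mathbf v\|\le C\mathcal D+CU_1^{-1}\|\na\vp\|,\qquad \|\tilde m\|+\|\zeta\|\le C\mathcal D+CU_1^{-1}\|\mathbf v\| .$$
The functions $P_\pm=\vp'+\tilde m\pm\vp$ satisfy $P_\pm'=\pm P_\pm\mp\tilde m+N\zeta+q\vp$ and $P_+(L)=P_-(L)$. We integrate the equation for $P_-$ forward from $x_1$, and the one for $P_+$ backward from $L$. We get
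$$\|P_+\|+\|P_-\|\le C(\mathcal D+\|\tilde m\|+\|\zeta\|+\delta\|\vp\|).$$
Since $\|\na\vp\|\le C(\|P_+\|+\|P_-\|+\|\tilde m\|)$, \eqref{tail} follows for large $U_1$ and small $\delta$.

\medskip\noindent{\bf G. The nondegenerate case $(b,\lambda_\infty)\ne(0,0)$.}
If $t_w<\infty$, the limit satisfies $\vp(t_w)=0$. If $t_w=\infty$, then $\mathcal D$ and $\hat m(x_1)$ are bounded by Step E. So \eqref{tail} gives $|\vp|+|G|\le Ce^{(b^2t+t^3/6)/2}$ for the limit. Both conclusions contradict Lemma \ref{cone}.

\medskip\noindent{\bf H. The degenerate case $b=\lambda_\infty=0$.}
Here $\tau_*\to\infty$ and $\lambda\tau_*\to0$. The limit in Step E is $G=1$, $\xi=t^2/2$, $\vp=\psi=0$. Therefore $m\to1$ and $\psi/U^2\to0$ for each $t>0$, and both are bounded by \eqref{lagb}. The function $\hat\vp$ tends to zero, and we must find its leading term.

We return to the variables without hats, on $0\le\tau\le X\tau_*$. Put
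$$f=\vp/E,\qquad f^*(\tau)=1+\sup_{[0,\tau]}|f|,\qquad\kappa=1+|\lambda|\tau_*^3 .$$
Then $\dot f=UZ/E^2$ and $f=(\vp'-Z/E)/E'$. By \eqref{entr} and \eqref{Z0}, $f(x_0)\to1$. Step E gives $\vt|r|\le C\sqrt\vt\,\sigma$. Hence
$$|\vp|\le C\sigma f^*,\qquad|\psi|\le C\sigma^2f^*,\qquad|\zeta|\le C\sigma^3f^* .$$
We integrate \eqref{wr}, using \eqref{Z0}, the boundedness of $m$ and $\psi/U^2$, and $\int_0^\tau E\le E^2$. This yields
$$|Z|\le CE^2(|\lambda|+k^2\sigma^3f^*),\qquad|\dot f|\le C(|\lambda|\sigma^2+k^2\sigma^5f^*).$$
By Gronwall's lemma, $f^*\le C\kappa$. It follows that $f/\kappa$ is uniformly Lipschitz in $t$.

We may assume that $f/\kappa\to F$ locally uniformly in $t$, that $1/\kappa\to\alpha$, and that $\lambda\tau_*^3/\kappa\to\Lambda$. Here $\alpha\ge0$, $\Re\Lambda\ge0$ and $\alpha+|\Lambda|=1$. Then
$$\frac{\vp}{\kappa\tau_*}\to tF,\qquad \frac\zeta{\kappa\tau_*^3}\to\int_0^t(t-t')t'F(t')\,dt',\qquad \frac{\tau_*Z(x_0)}\kappa\to0 .$$
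Moreover $U/E^2\to1/2$ for $t>0$. Dominated convergence in \eqref{wr} gives, with dots now denoting $\pa_t$,
$$2\ddot F=t\Big[k_\infty^2\Big(\frac{t^3}2F+\int_0^t(t-t')t'F(t')\,dt'\Big)+\Lambda\Big],\qquad F(0)=\alpha,\quad\dot F(0)=0 .$$
All coefficients are nonnegative. So $F=\alpha F_1+\Lambda F_2$, where $F_1$ and $F_2$ are positive for $t>0$. Since $\Re\Lambda\ge0$,
$$|F|^2\ge\alpha^2F_1^2+|\Lambda|^2F_2^2>0 .$$
This excludes $t_w<\infty$.

If $t_w=\infty$, then $k_\infty=1$, $\ddot F_i\ge t^4F_i/4$ and $\dot F_i>0$. Comparison gives $|F|\ge ce^{t^3/8}$ for large $t$. On the other hand, at $t=t_1$, the bounds above, \eqref{rform} and $Uv=\vp-\lambda\psi-\vt r$ give
$$|\vp'|\le C\kappa\tau_*^{-2},\qquad |r|\le C\kappa\tau_*^{-3},\qquad|v|\le C\kappa\tau_*^{-1}.$$
Together with the bounds on $\vp,\psi,\zeta$ and $|\hat\lambda|\le\kappa\tau_*^{-2}$, this shows that $\mathcal D\le C\kappa\tau_*^{-2}$ in Step F. Since $\hat\vp\,\tau_*^2/\kappa\to tF$, \eqref{tail} yields $|tF|\le Ce^{t^3/12}$. This last contradiction ends the proof.
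\end{proof}

\section{Linear stability}

We work in the stretched variables, for $0\le s\le S=T/\eps$. For a background $B=(\ell,u,\phi)$, set $n=e^\ell$ and $q=e^{-\phi}$. For $V=(r,v)$, define
\begin{align*}
\cP_BV&=(u\cdot\na r+\div v+v\cdot\na\ell,\ \ u\cdot\na v+\theta\na r+v\cdot\na u),\\
\cK_BV&=(0,\na\vp),\qquad\text{where }\ (-\Delta+q)\vp=-nr,\quad\vp|_{z=0}=0 .
\end{align*}
The linearized operator is $\pa_s+\cL_B$, with $\cL_B=\cP_B-\cK_B$. We use four backgrounds: $B_a$, $B^{out}$, $B_\pi$, and
$$\tilde B=B^{out}\big(s,Y,\eps^{-1/2}\chi(\eps^{1/2}z)\big)+B^{lay}.$$
Here $\chi$ is smooth, $\chi(z)=z$ on $[0,1]$, and $\chi$ is nondecreasing and eventually constant. Thus $\tilde B=B_a$ for $z\le\eps^{-1/2}$, and $\tilde B$ is $O(\sqrt\eps)$ close to $B_{\pi(t,y)}$ for all $z$.

We fix $\eta\in(0,\gamma)$ so small that Lemma \ref{gap} applies on $\Pi$ and $4\eta^2\le\inf q$ for these backgrounds. By elliptic regularity, $\cK_B$ maps $H^j$ to $H^{j+1}$ and $H^j_\eta$ to $H^{j+1}_\eta$, uniformly in $\eps$. All characteristics leave the domain. So the Cauchy problems for $\pa_s+\cP_B$ and $\pa_s+\cL_B$ are well posed without any boundary condition on $V$ \cite{BS}.

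\begin{proposition}\label{linear}
Assume that every $\pi\in\Pi$ is stable. For small $\eps$, the solution of $(\pa_s+\cL_{B_a})V=F$, $V(0)=0$, satisfies
$$\|V\|_{L^2(0,S';L^2)}\le C\eps^{-5}\|F\|_{L^2(0,S';L^2)}\qquad\text{for all }S'\le S .$$
\end{proposition}

By causality, it is enough to take $S'=S$. We prepare the proof with three lemmas. The first one uses Goodman's weight with a large parameter.

\begin{lemma}\label{transport}
Let $j\le3$ and $(\pa_s+\cP_B)V=F$. After replacing the norms by uniformly equivalent ones,
\begin{align}
\tfrac d{ds}\|V\|_j&\le C\eps\|V\|_j+C\|F\|_j&&\text{if }B=B_a\text{ or }B^{out},\label{t1}\\
\tfrac d{ds}\|V\|_{j,\eta}+c\|V\|_{j,\eta}&\le C\|F\|_{j,\eta}&&\text{if }B=\tilde B\text{ or }B_\pi.\label{t2}
\end{align}
\end{lemma}

\begin{proof}
Use the symmetrizer $|V|^2=\theta r^2+|v|^2$. The normal flux $u_3|V|^2+2\theta rv_3$ is at most $-c|V|^2$ for $z\le\eps^{-1/2}$. For $\tilde B$ and $B_\pi$, this holds for all $z$.

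We estimate $\int\omega e_j$, where $e_j=\sum_{|\alpha|\le j}|\pa^\alpha V|^2$ and $\omega=\exp(2\eta_0z-\Lambda e^{-\gamma z})$, with $\eta_0=0$ for \eqref{t1} and $\eta_0=\eta$ for \eqref{t2}. The boundary term is negative. By \eqref{bounds}, the commutators and the zero order terms contribute at most $C\int(\eps+e^{-\gamma z})\omega e_j$, with $C$ independent of $\Lambda$. Where the flux is negative, the derivative of the weight contributes at most $-c\int(2\eta_0+\Lambda\gamma e^{-\gamma z})\omega e_j$. We fix $\Lambda$ large. For \eqref{t1}, note that $\omega'$ and $e^{-\gamma z}$ are $O(\eps)$ when $z\ge\eps^{-1/2}$.
\end{proof}

Let $\cL_\pi(k)=\cP_\pi(k)-\cK_\pi(k)$ be the Fourier transform in $Y$ of $\cL_{B_\pi}$, acting on $L^2_\eta(\R_+)$.

\begin{lemma}\label{resolvent}
Let $\pi_*$ be stable and let $\eta$ be small as above. There is $C$ such that, for $\pi$ near $\pi_*$, $k\in\R^2$ and $\Re\lambda\ge0$,
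$$\|V\|_{L^2_\eta}\le C\|(\lambda+\cL_\pi(k))V\|_{L^2_\eta}.$$
In particular, stability is an open condition.
\end{lemma}

\begin{proof}
Otherwise there are $\pi_j\to\pi_*$, $k_j$, $\lambda_j$, and $V_j$ of norm one, such that $F_j=(\lambda_j+\cL_j)V_j\to0$. By \eqref{t2}, $(\lambda_j+\cP_j)^{-1}$ is uniformly bounded on $L^2_\eta$. It is also uniformly bounded for the norm $(1+|k_j|)\|V\|_{L^2_\eta}+\|\pa_zV\|_{L^2_\eta}$. Hence
$$V_j^\sharp=V_j-(\lambda_j+\cP_j)^{-1}F_j=(\lambda_j+\cP_j)^{-1}\cK_jV_j$$
is bounded in the latter norm. Moreover $\|V_j^\sharp\|_{L^2_\eta}\to1$ and $(\lambda_j+\cL_j)V_j^\sharp=\cK_j(V_j-V_j^\sharp)\to0$. It follows that $k_j$ is bounded, and then that $\lambda_j$ is bounded.

We may assume that $(k_j,\lambda_j)\to(k,\lambda)$. Then $(\lambda+\cL_{\pi_*}(k))V_j^\sharp\to0$ in $L^2_\eta$. Any weak limit of $V_j^\sharp$ is a decaying solution of \eqref{eig}, so it is zero. Thus $V_j^\sharp\to0$ in $L^2_{loc}$, and its potential tends to zero in $H^1_{loc}$.

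Multiply both by a cutoff equal to $0$ for $z\le R$ and to $1$ for $z\ge R+1$. The products solve the constant coefficient system on $\R$, with sources of size $Ce^{-\gamma R}+o(1)$ in $L^2_\eta$. By Lemma \ref{gap}, the symbol of this system is invertible on the line $\Re\mu=\eta$. Its inverse is bounded there, since the normal matrix is invertible. Plancherel's theorem gives $\limsup\|V_j^\sharp\|_{L^2_\eta}\le Ce^{-\gamma R}$, which is absurd for large $R$.

Openness follows because, by Lemma \ref{gap}, decaying solutions belong to $L^2_\eta$.
\end{proof}

\begin{lemma}\label{layer}
If every $\pi\in\Pi$ is stable, the solution of $(\pa_s+\cL_{\tilde B})V=F$, $V(0)=0$, satisfies $\|V\|_{L^2H^1_\eta}\le C\|F\|_{L^2H^1_\eta}$.
\end{lemma}

\begin{proof}
Lemma \ref{resolvent} holds uniformly on the compact set $\Pi$. Since $-\cL_{B_\pi}$ generates a semigroup, its resolvent exists for large $\Re\lambda$. By the a priori bound, the resolvent extends to $\Re\lambda\ge0$ and is bounded there. The Paley-Wiener theorem shows that $(\pa_s+\cL_{B_\pi})^{-1}$ is uniformly bounded on $L^2(0,S;L^2_\eta)$.

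Take a partition $\sum\chi_j(s,Y)^2=1$ with bounded overlap, whose supports have diameter $O(\eps^{-1/2})$ and whose derivatives are $O(\sqrt\eps)$. On the support of $\chi_j$, we have $\tilde B=B_{\pi_j}+O(\sqrt\eps)$ in $W^{1,\infty}$, for some $\pi_j\in\Pi$. Let $\vp$ be the potential of $V$ for $\tilde B$, and let $\vp_j$ be the potential of $\chi_jV$ for $B_{\pi_j}$. Then $(-\Delta+q_{\pi_j})(\vp_j-\chi_j\vp)$ is supported in $\operatorname{supp}\chi_j$, and is bounded by $C\sqrt\eps(|r|+|\vp|+|\na\vp|)$. We apply the frozen estimate to $\chi_jV$ and sum the squares, to get
$$\|V\|_{L^2L^2_\eta}\le C\|F\|_{L^2L^2_\eta}+C\sqrt\eps\,\|V\|_{L^2H^1_\eta}.$$
Finally, \eqref{t2} gives $\|V\|_{L^2H^1_\eta}\le C\|F\|_{L^2H^1_\eta}+C\|V\|_{L^2L^2_\eta}$. The lemma follows for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
\noindent{\bf A. The outer problem.}
Let $(\pa_s+\cL_{B^{out}})V=F$, and consider the physical energy $\mathfrak E=\frac12\int(n|V|^2+|\na\vp|^2+q\vp^2)$. Up to terms bounded by $C\eps\|V\|_0^2+C\|F\|_0\|V\|_0$, and a negative boundary flux, the derivative of the first term is $\int nv\cdot\na\vp$. Up to terms of the same size, the derivative of the other two is
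$$-\int\vp\,\pa_s(nr)=-\int(nv+nru)\cdot\na\vp .$$
By the Poisson equation,
$$-\int nr\,u\cdot\na\vp=\frac12\int_{z=0}u_3|\pa_z\vp|^2+O(\eps)\|V\|_0^2,$$
and $u_3<0$ at the wall. So $\frac d{ds}\mathfrak E\le C\eps\mathfrak E+C\|F\|_0\sqrt{\mathfrak E}$. If $V(0)=0$, we get $\|V\|_{L^2L^2}\le C\eps^{-1}\|F\|_{L^2L^2}$. Applying \eqref{t1} with the source $F+\cK V$, for $j=1$ and then $j=2$, gives
$$\|V\|_{L^2H^2}\le C\eps^{-3}\|F\|_{L^2H^2}.$$

\medskip\noindent{\bf B. An approximate inverse.}
Let $\mathcal R=(\pa_s+\cL_{B_a})^{-1}$. Its norm $\mathfrak M$ on $L^2L^2$ is finite for each $\eps$. Given $F\in L^2H^2$, set
$$V_1=(\pa_s+\cL_{B^{out}})^{-1}F,\qquad V_2=(\pa_s+\cL_{\tilde B})^{-1}(\cL_{B^{out}}-\cL_{B_a})V_1 .$$
The difference $B_a-B^{out}$ is $O(e^{-\gamma z})$. The difference of the two potentials of $V_1$ solves an elliptic equation whose source carries the same factor. Hence $\cL_{B^{out}}-\cL_{B_a}$ maps $H^2$ to $H^1_\eta$. Step A and Lemma \ref{layer} give $\|V_2\|_{L^2H^1_\eta}\le C\eps^{-3}\|F\|_{L^2H^2}$.

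Similarly, since $\tilde B=B_a$ for $z\le\eps^{-1/2}$, the operator $\cL_{B_a}-\cL_{\tilde B}$ maps $H^1_\eta$ to $L^2$ with norm at most $Ce^{-\eta/\sqrt\eps}$. As $\mathcal RF=V_1+V_2-\mathcal R(\cL_{B_a}-\cL_{\tilde B})V_2$, we obtain
$$\|\mathcal RF\|_{L^2L^2}\le C\eps^{-3}\big(1+\mathfrak Me^{-\eta/\sqrt\eps}\big)\|F\|_{L^2H^2}.$$

\medskip\noindent{\bf C. Recovering the two derivatives.}
Let $\mathcal Q=(\pa_s+\cP_{B_a})^{-1}$ and $\cK=\cK_{B_a}$. By \eqref{t1}, $\mathcal Q$ has norm at most $C/\eps$ on each $L^2H^j$. We have $\mathcal R=\mathcal Q+\mathcal Q\cK\mathcal Q+\mathcal R(\cK\mathcal Q)^2$, and $(\cK\mathcal Q)^2$ maps $L^2L^2$ to $L^2H^2$ with norm at most $C\eps^{-2}$. Therefore $\mathfrak M\le C\eps^{-5}(1+\mathfrak Me^{-\eta/\sqrt\eps})$, and $\mathfrak M\le C\eps^{-5}$ for small $\eps$.
\end{proof}

\section{Nonlinear stability}

\subsection{Sobolev data}
We look for a solution of \eqref{EP} in the form $B_a+(V,\vp)$, with $V=(r,v)$. In the stretched variables, with $n,q$ associated with $B_a$, the equations are
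\begin{equation}\label{pert}
\left\{\begin{aligned}
&\pa_sV+\cP_{B_a}V+v\cdot\na V=(0,\na\vp)+R_1,\\
&-\Delta\vp+q(1-e^{-\vp})+n(e^r-1)=R_2,\qquad\vp|_{z=0}=0,
\end{aligned}\right.
\end{equation}
where $\|R_1\|_3+\|R_2\|_3\le C\eps^{K-1}$.

\begin{theorem}\label{refined}
In the setting of Proposition \ref{approx}, let $K\ge19$, and assume that $\pi(t,y)$ is stable for all $(t,y)$. If $\eps$ is small and $\|V(0)\|_3\le\eps^{K-1}$, then the solution of \eqref{pert} exists on $[0,T/\eps]$ and
$$\sup_{[0,T/\eps]}\big(\|V\|_3+\|\vp\|_4\big)\le C\eps^{K-9}.$$
In particular \eqref{conv} holds, and $(\ln n^\eps,u^\eps,\phi^\eps)=B^0+\bB^0+O(\eps)$ in $L^\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{zero}, all of $\Pi$ is stable. For small $V\in H^2$, the implicit function theorem solves the second line of \eqref{pert}, with
\begin{equation}\label{ell}
\|\vp\|_4\le C(\|V\|_2+\|R_2\|_2),\qquad\|(0,\na\vp)-\cK_{B_a}V\|_0\le C(\|V\|_2^2+\|R_2\|_2).
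\end{equation}
The first line is then a symmetric hyperbolic system with outgoing characteristics, and its source is locally Lipschitz on $H^3$. It has a unique local solution in $C^0H^3$, which persists as long as $\|V\|_3$ stays small; see \cite{BS} and \cite[Section 4]{GHR2}.

Consider an interval $[0,S']$, $S'\le T/\eps$, on which $d:=\sup\|V\|_3\le\eps^9$. By \eqref{ell}, $\|(\pa_s+\cL_{B_a})V\|_0\le C(d^2+\eps^{K-1})$. We apply Proposition \ref{linear} to $V-e^{-s}V(0)$ and use the Cauchy-Schwarz inequality in time. This gives
$$\|V\|_{L^1(0,S';L^2)}\le C\eps^{-6}(d^2+\eps^{K-1}).$$

Next we repeat the proof of \eqref{t1} with $j=3$ and the transport field $u_a+v$. The boundary flux is still negative, and the additional interior terms are $O(\|V\|_3^3)$. Using \eqref{ell} and $\|V\|_2\le\eps\|V\|_3+C\eps^{-2}\|V\|_0$, we get
$$\tfrac d{ds}\|V\|_3\le C\eps\|V\|_3+C\eps^{-2}\|V\|_0+C\eps^{K-1}.$$
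Hence $d\le C\eps^{-8}(d^2+\eps^{K-1})$. Since $d\le\eps^9$, it follows that $d\le C\eps^{K-9}\le\eps^9/2$. A continuation argument gives $S'=T/\eps$.

The last assertions follow from the Sobolev embedding and from the bound $\|B^{lay}\|_{L^2(dx)}\le C\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M$ from Theorem \ref{spectral}. By Lemmas \ref{zero} and \ref{resolvent}, the stable pairs $(\bar U,a)$ form an open set containing $(\sqrt{1+\theta},\infty)\times\{0\}$. Let $\delta_*(\bar U)$ be half the distance from $(\bar U,0)$ to the complement of this set. Then all $\pi(t,y)$ are stable, and we apply Theorem \ref{refined} with $K=19$ and $V(0)=0$.
\end{proof}

\subsection{Analytic data}
We finally prove Theorem \ref{analytic}. Analyticity is a classical protection against boundary layer instabilities \cite{SC}. Here it makes the remainder exponentially small, through an iteration on shrinking complex domains due to Neishtadt \cite{Nei}.

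\medskip\noindent{\bf A. The outer solution.}
Let $\ell_*$ be the analytic extension of $\ln n^0(0)$. After decreasing $\rho$, we may assume that $\Re e^{\ell_*}\ge c>0$ on the strip, and that the derivatives of $\ell_*$ of order one and two belong to $\mathcal A_\rho$. Energy estimates on each slice $\R^3+i\upsilon$ show that $(-\eps^2\Delta+e^{\ell_*})^{-1}$ is bounded on $\mathcal A_{\rho'}$, uniformly in $\eps$ and in $\rho'\le\rho$. For $\phi=-\ell_*+\vp$, the Poisson equation in $\R^3$ reads
$$-\eps^2\Delta\vp+e^{\ell_*}(1-e^{-\vp})=e^{\ell_*}-e^\ell-\eps^2\Delta\ell_* .$$
By contraction, it defines a holomorphic and uniformly Lipschitz map $\ell\mapsto\phi$ on a fixed small ball around $\ell_*$ in each $\mathcal A_{\rho'}$.

The Euler-Poisson system in $\R^3$ is thus an evolution equation whose right side is Lipschitz from $\mathcal A_{\rho'}$ to $\mathcal A_{\rho''}$, with constant $C/(\rho'-\rho'')$. The abstract Cauchy-Kovalevskaya theorem \cite{Nis} gives an exact solution $B^{out}$ with initial data $(n^0,u^0)(0)$. Up to its constant limit at infinity, it is holomorphic and bounded from $\{|t|<\rho_1\}$ to $\mathcal A_{\rho_1}$, with $\rho_1$ and the bound independent of $\eps$. It solves \eqref{EI} up to $O(\eps^2)$. The $L^2$ estimate for \eqref{EI} with outflow then gives $B^{out}-B^0=O(\eps^2)$ in $L^2(\R^3_+)$ for small $t\geq0$.

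\medskip\noindent{\bf B. The layer.}
Let $\Pi_0$ be the closure of $\{\pi(0,y)\}$, and let $0<\gamma<\min_{\Pi_0}\gamma_\pi$. Given $b(z)$ bounded in $C^6$, $\phi_b\in\mathbb C$ and $F\in(C^4_\gamma)^5$, consider the problem
$$\cS(b+\bB)-\cS(b)=F,\qquad\text{the potential of $b+\bB$ equals $\phi_b$ at $z=0$},$$
for $\bB\in(C^5_\gamma)^4\times C^6_\gamma$. It is solved by the profile when $F=0$ and $(b,\phi_b)$ are the constants associated with some $\pi\in\Pi_0$. By Lemma \ref{iso} and the implicit function theorem, it has a holomorphic Lipschitz solution $\bB=\mathcal G(b,\phi_b,F)$ in a uniform neighborhood of these data. This solution is real for real data.

Take $b(t,y;z)=B^{out}(t,y,\kappa\chi(\eps z/\kappa))$. Choose $\kappa$ and $\rho_2$ small, so that $(b,\phi_b,0)$ stays well inside this neighborhood for $|t|,|\operatorname{Im}y|<2\rho_2$. Define
$$\bB_0=\mathcal G(b,\phi_b,0),\qquad\bB_{j+1}=\mathcal G\big(b,\phi_b,-\eps[\cT(b+\bB_j)-\cT(b)]\big).$$
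Let $|\cdot|_\rho$ be the supremum over $|t|,|\operatorname{Im}y|<\rho$ of the $L^2\cap L^\infty$ norm in $\Re y$, with values in the above spaces. The map $\mathcal G$ vanishes at the reference state, so $|\bB_0|_{2\rho_2}\le C$.

The operator $\cT$ contains no $z$-derivative. On bounded sets and for $A\ge1$, Cauchy's inequalities therefore give
$$|\eps\cT(b+\bB)-\eps\cT(b+\bB')|_{\rho-A\eps}\le CA^{-1}|\bB-\bB'|_\rho .$$
Fix $A$ large. By induction, $|\bB_{j+1}-\bB_j|_{\rho_2-jA\eps}\le C\eps2^{-j}$ for $j\le j_*=\lfloor\rho_2/(2A\eps)\rfloor$. In particular the iterates remain in the domain of $\mathcal G$.

Set $B_a=B^{out}+\bB_{j_*}$. Replacing $b$ by $B^{out}$ affects only the region $z\ge\kappa/\eps$, where $\bB_{j_*}$ is exponentially small. So $B_a$ satisfies the boundary condition, and solves \eqref{EP} with a remainder $\|R\|_3\le Ce^{-c/\eps}$ for $0\le t\le\rho_2/4$. It is strictly supersonic at the wall, and bounded in $W^{4,\infty}$ in the stretched variables.

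\medskip\noindent{\bf C. Conclusion.}
Solve \eqref{pert} with $V(0)=0$. As long as $\|V\|_3$ is small, the unweighted $H^3$ estimate and \eqref{ell} give
$$\tfrac d{ds}\|V\|_3\le C_1\|V\|_3+Ce^{-c/\eps}.$$
Thus $\|V\|_3\le Ce^{(C_1t-c)/\eps}$. The solution exists up to the time $T=\min(\rho_2/4,c/(2C_1))$, and is exponentially close to $B_a$. Since $\|\bB_{j_*}\|_{L^2(dx)}\le C\sqrt\eps$, \eqref{conv} follows. \qed

\end{document}
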